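\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts, mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\st}{st}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}

\title[Fingerhut's problem in every dimension]{Intersecting ellipsoids induced by a max-sum matching in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a perfect matching of an even set of points in $\R^d$ have the largest possible total length. We prove that there is a point $o$ such that $\|a-o\|+\|b-o\|\le\sqrt{2d/(d+1)}\,\|a-b\|$ for every edge $ab$ of the matching. The factor is optimal for each $d$. This solves in all dimensions a problem that Fingerhut posed, and Barabanshchikova and Polyanskii solved, in the plane. We also prove that for red-blue matchings the optimal factor is $\sqrt2$ in every dimension $d\ge2$, which answers a question of Polyanskii.
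\end{abstract}

\maketitle

\section{Introduction}

By Tverberg's theorem~\cite{Tverberg}, any $(d+1)(r-1)+1$ points in $\R^d$ can be split into $r$ parts whose convex hulls share a point. If the parts are required to be pairs, then their convex hulls are segments, which rarely meet. One can then replace each segment by a larger convex set and ask how large these sets must be to have a common point.

The best studied choice is the ball having the segment as a diameter; see~\cite{Huemer, SoberonTang, Pirahmad, BPballs} and the survey~\cite{Survey}. In many results on such balls, the desired pairs are the edges of an extremal graph. For instance, the balls intersect for a red-blue matching with the largest sum of squared lengths~\cite{Huemer,Pirahmad} and for a longest spanning tree~\cite{AbuAffash,BPballs}. Both facts were first proved in the plane and later extended to all dimensions. For longest matchings, the known intersection theorems of this kind are planar.

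Let $S$ be an even set of points in $\R^d$; throughout the paper, points with different labels may coincide. The \textit{cost} of a perfect matching $\M$ of $S$ is $\cost(\M)\coloneqq\sum_{ab\in\M}\|a-b\|$, and $\M$ is called \textit{max-sum} if no perfect matching of $S$ has a larger cost. In 1995, Fingerhut~\cite{Eppstein} conjectured the following statement. Eppstein~\cite{Eppstein} obtained it with the factor $5/2$, Bereg et al.~\cite{Bereg} with the factor $\sqrt2$, and Barabanshchikova and Polyanskii proved it in full.

\begin{theorem}[P. Barabanshchikova and A. Polyanskii~\cite{BP}]
\label{thm:plane}
For any max-sum matching $\M$ in the plane, some point $o$ satisfies $\|a-o\|+\|b-o\|\le\frac2{\sqrt3}\|a-b\|$ for all $ab\in\M$.
\end{theorem}

What is the best factor in $\R^d$? It is at least
\[
    \lambda_d\coloneqq\sqrt{\frac{2d}{d+1}},
\]
the constant from Jung's theorem~\cite{Jung}. To see this, take two copies of each vertex of a regular $d$-simplex with unit edges. The edges of a max-sum matching have length $1$. The average distance from any point to the vertices is at least the circumradius $\lambda_d/2$, and the claim follows.

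Fingerhut's question came from network design. There one compares the cost of a max-sum matching with the length $\st(S)\coloneqq\min_y\sum_{x\in S}\|x-y\|$ of a \textit{minimum Steiner star}. Fekete and Meijer~\cite{FM} proved that the worst ratio $\st(S)/\cost(\M)$ is $2/\sqrt3$ in the plane and lies between $\sqrt{3/2}$ and $\sqrt2$ in $\R^3$.

Our main result is that the doubled simplex is the worst example in every dimension.

\begin{theorem}
\label{thm:main}
Let $d\ge1$, and let $\M$ be a max-sum matching of an even set of points in~$\R^d$. Then there is a point $o\in\R^d$ such that
\[
    \|a-o\|+\|b-o\|\le\sqrt{\frac{2d}{d+1}}\;\|a-b\|\quad\text{for all } ab\in\M.
\]
\end{theorem}

Summing over the edges gives the bound for Steiner stars. The same example shows that it is sharp.

\begin{corollary}
If $\M$ is a max-sum matching of an even set $S\subset\R^d$, then $\st(S)\le\lambda_d\cost(\M)$.
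\end{corollary}

There is also a colorful version of the problem. For $n$ red and $n$ blue points, a \textit{red-blue max-sum matching} has the largest cost among the perfect matchings whose edges join points of different colors. P\'erez-Lantero and Seara~\cite{PLS} showed that in the plane the best factor for such matchings is $\sqrt2$. Polyanskii~\cite[Subsection~4.2]{Survey} asked whether this factor works in Hilbert space. We show that it does.

\begin{theorem}
\label{thm:redblue}
For any red-blue max-sum matching $\M$ in a real Hilbert space, there is a point $o$ such that $\|a-o\|+\|b-o\|\le\sqrt2\,\|a-b\|$ for all $ab\in\M$.
\end{theorem}

The proof of Theorem~\ref{thm:plane} in~\cite{BP} considers an optimal position of $o$. At this position, a weighted sum of the unit vectors pointing to $S$ vanishes, and the cyclic order of these vectors leads to a matching of larger cost. We also work with a vanishing sum of unit vectors, but use linear programming duality in place of the cyclic order.

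In the plane, duality gives pairwise intersecting discs centered at the points of $S$ such that the discs of matched points touch. This follows from the work of Tamir and Mitchell~\cite{TM}, and Carrus, Johnston, Pirahmad, and Polyanskii~\cite[Lemma~5]{CJPP} recently applied it to diametral balls in normed planes. If such balls existed in $\R^d$, then Theorem~\ref{thm:main} would follow from the version of Jung's theorem for balls of different radii; see~\cite{Grunbaum}. However, they need not exist for $d\ge3$ (Remark~\ref{rem:example}), because the dual solution contains additional terms indexed by odd subsets of $S$. The main task is to control these terms. We do this by choosing $o$ and the weights with Brouwer's fixed point theorem and comparing the dual solution with an explicit sum of squares.

In Section~\ref{sec:aux}, we introduce the ellipsoids and derive the consequences of duality that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}; the proofs of three lemmas are postponed to Subsections~\ref{sub:cut}--\ref{sub:heavy}. Section~\ref{sec:redblue}, which can be read independently, contains the short proof of Theorem~\ref{thm:redblue}.

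\section{Auxiliary notation and facts}
\label{sec:aux}

\subsection{Ellipsoids}

For points $a,b\in\R^d$ and $\lambda\ge1$, consider the solid ellipsoid
\[
    \E_\lambda(ab)\coloneqq\big\{x\in\R^d:\|a-x\|+\|b-x\|\le\lambda\|a-b\|\big\}.
\]
It contains $a$ and $b$. Theorem~\ref{thm:main} says that the ellipsoids $\E_{\lambda_d}(ab)$, $ab\in\M$, have a common point. For a real number $s$, we write $s_+\coloneqq\max\{s,0\}$.

\subsection{Auxiliary facts on matchings}
\label{sub:duality}

The \textit{sides} of a subset $B\subset S$ are $B$ and $S\setminus B$. We say that $B$ \textit{separates} two points if they lie on different sides. A family of sets is \textit{laminar} if any two of its members are nested or disjoint. In particular, for two members of a laminar family, some side of the first is disjoint from some side of the second.

The next theorem is linear programming duality with complementary slackness for the perfect matching polytope; see also~\cite[Chapters~25 and~26]{Schrijver}. The dual variables of the sets of size $1$ and $|S|-1$ are absorbed into the numbers $r_x$.

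\begin{theorem}[J. Edmonds~\cite{Edmonds}]
\label{thm:edmonds}
Let $\M$ be a max-sum matching of $S$. There are real numbers $r_x$ for $x\in S$, a laminar family $\B$ of odd sets $B\subset S$ with $3\le|B|\le|S|-3$, and positive numbers $z_B$ for $B\in\B$ such that
\begin{equation}
\label{eq:dual}
    \|x-y\|\le r_x+r_y-\sum_{B\in\B\text{ separating }x,y}z_B
\end{equation}
for any two different elements $x,y\in S$, with equality for $xy\in\M$. Moreover, each $B\in\B$ separates the endpoints of exactly one edge of $\M$.
\end{theorem}

We call this edge the \textit{bridge} of $B$ and denote by $\B_e$ the family of sets in $\B$ with bridge~$e$.

\begin{remark}
\label{rem:example}
Already in $\R^3$, one cannot always take $\B=\varnothing$. The triangle with vertices $(-2,0,0)$, $(7,\pm12,0)$ and the triangle with vertices $(2,0,0)$, $(-7,0,\pm12)$ both have perimeter $54$. So for these six points, $\B=\varnothing$ would imply $\cost(\M)=\sum r_x\ge54$. But a max-sum matching has cost $52$.
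\end{remark}

Suppose that the edges $e\in\M$ have weights $w_e\in[0,1)$ with sum $1$. For $x\in S$ and a set $B\in\B$ with bridge $f$, put
\[
    \theta_B(x)\coloneqq\frac1{1-w_f}\sum\big\{w_g: g\in\M,\ B\text{ separates }x\text{ from both endpoints of }g\big\}.
\]
Let $e=ab\in\M$. If $B\in\B_e$, then $\theta_B(a)+\theta_B(b)=1$. Otherwise $\theta_B(a)=\theta_B(b)$, and we denote this value by $\theta_B(e)$. Define
\[
    \rho_x\coloneqq r_x-\sum_{B\in\B_e}z_B\theta_B(x)\quad\text{for }x\in\{a,b\},
    \qquad
    \Lambda_e\coloneqq\sum_{B\in\B\setminus\B_e}z_B\theta_B(e).
\]

\begin{proposition}
\label{prop:dual}
For each edge $e=ab\in\M$, we have
\[
    \rho_a+\rho_b=\|a-b\|,\qquad
    \Lambda_e\le(1-w_e)\min\{\rho_a,\rho_b\},\qquad
    \sum_{B\in\B_e}z_B\le\|a-b\|.
\]
\end{proposition}

\begin{proof}
The first relation is the equality in~\eqref{eq:dual} for $ab$.

For $x\in S$ and $g\in\M$, let $z(x,g)$ be the sum of $z_B$ over the sets $B\in\B$ separating $x$ from both endpoints of $g$. Let $z_f(x,g)$ be the part of this sum coming from $\B_f$. Suppose that $x$ is not an endpoint of $g=yy'$. Substituting~\eqref{eq:dual} into $\|y-y'\|\le\|x-y\|+\|x-y'\|$, we get
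\begin{equation}
\label{eq:triangle}
    r_x\ge z(x,g).
\end{equation}

Let $x\in\{a,b\}$. We claim that for all edges $f\ne e$ and $g\ne f$,
\begin{equation}
\label{eq:twoedges}
    r_x\ge z(x,f)+z_f(x,g).
\end{equation}
By~\eqref{eq:triangle}, we may assume that some $B\in\B_f$ separates $x$ from both endpoints of $g$. Let $C\in\B$ separate $x$ from both endpoints of $f$, and let $B_x$ and $C_x$ be the sides of $B$ and $C$ containing $x$. The point $x$ and the two endpoints of $f$ lie in three different intersections of a side of $B$ with a side of $C$. By laminarity, the fourth intersection $C_x\setminus B_x$ is empty. Thus $C$ also separates $x$ from both endpoints of $g$. Since $C\notin\B_f$, the right-hand side of~\eqref{eq:twoedges} is at most $z(x,g)\le r_x$, as claimed.

Multiply~\eqref{eq:twoedges} by $w_fw_g/(1-w_f)$ and sum over $f\ne e$ and $g\ne f$. We obtain
\begin{align*}
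    (1-w_e)r_x&\ge\sum_{f\in\M}(1-w_f)\sum_{B\in\B_f}z_B\theta_B(x)+\sum_{f\ne e}w_f\sum_{B\in\B_f}z_B\theta_B(x)\\
    &=(1-w_e)(r_x-\rho_x)+\Lambda_e,
\end{align*}
which is the second relation.

Finally, assume that $\B_e\neq\varnothing$ and put $z=\sum_{B\in\B_e}z_B$. By laminarity, the sides of the sets in $\B_e$ that contain $b$ form a chain. The smallest of them has at least three elements, so it contains both endpoints of some edge of $\M$. Hence $r_a\ge z$ by~\eqref{eq:triangle}. Similarly, $r_b\ge z$, and therefore $\|a-b\|=r_a+r_b-z\ge z$.
\end{proof}

\section{Intersecting ellipsoids}
\label{sec:main}

\subsection{Constants}
\label{sub:constants}

For a fixed $d\ge3$, put
\[
    \lambda\coloneqq\lambda_d,\qquad
    \mu\coloneqq\frac1{\lambda^2},\qquad
    m\coloneqq\sqrt{1-\mu},\qquad
    k\coloneqq\frac{\lambda^2}{1+\lambda}=\frac{\lambda-1}{m^2},\qquad
    \gamma\coloneqq\frac{8\lambda}{27(1+\lambda)}.
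\]
The numbers $\lambda$, $m$, and $\gamma$ increase with $d$. We have $1/3\le m^2<1/2$ and $\gamma<0.1736$. Four more constants $\delta$, $X_0$, $t$, $\varepsilon$ are defined by the left part of the following table.
\[
\begin{array}{c|cccc||ccc}
d&\delta&X_0&t&\varepsilon&Q_1\le&Q_2\le&Q_3\ge\\ \hline
3&0.03&0.97&0.044&0&-0.0005&-0.003&\\
4&0.014&0.95&0.045&0&-0.005&-0.007&\\
5&0.014&0.934&0.046&0.012&-0.0002&0.0114&0.0124\\
6&0.014&0.91&0.051&0.027&-0.005&0.0262&0.029\\
7,8&0.014&0.89&0.051&0.043&-0.004&0.0421&0.047\\
9,\dots,14&0.014&0.86&0.051&0.07&-0.004&0.064&0.077\\
\ge15&0.014&0.82&0.051&0.1&-0.0009&0.094&0.129
\end{array}
\]
Let $Y_0\coloneqq\sqrt{1+\delta/m^2}$ and $\beta\coloneqq m^2-(1-t)m/2-t$. Let $T\coloneqq1.95$ for $d=5$ and $T\coloneqq2.42$ for $d\ge6$. The right part of the table bounds the quantities
\begin{align*}
    Q_1&\coloneqq\mu\big(X_0^2/2-1\big)+\gamma(1+X_0)+\delta+0.0011,\\
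    Q_2&\coloneqq\big((1-t)m+t\big)Y_0^2-1+\gamma(1+Y_0)+\frac{(\gamma-2\beta)_+^2}{4m^2},\\
    Q_3&\coloneqq\frac{0.94}{T}\Big(X_0-\frac{2(1+X_0)}d\Big)^2\qquad(d\ge5).
\end{align*}
For $d\le14$, the bounds are obtained by substitution. For $d\ge15$, the quantities $Q_1$ and $Q_3$ increase with $d$, so it suffices to evaluate $Q_1$ at $\lambda=\sqrt2$ and $Q_3$ at $d=15$. The bound on $Q_2$ in the last row follows from $m<1/\sqrt2$, $\gamma<0.1736$, $Y_0^2\le1.03$, and $\beta>0.09$. Thus
\begin{equation}
\label{eq:Q}
    Q_1\le0,\qquad Q_2\le\varepsilon,\qquad\text{and}\qquad
    Q_3\ge\varepsilon\max\{1,\,8X_0(1-X_0)\}\ \text{ if }d\ge5.
\end{equation}
Substitution also gives
\begin{equation}
\label{eq:t}
    \frac{\gamma}{2+2X_0-\gamma}\le t
    \qquad\text{and}\qquad
    \frac{1-t}{m}+\frac{2t}{m^2}\le1+X_0.
\end{equation}
(For $d\ge6$, use $X_0\ge0.82$ and $m^2\ge5/12$.) The second inequality implies $\beta\ge0$.

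\subsection{Proof of Theorem~\ref{thm:main}}
\label{sub:proof}

On the line, any two edges of a max-sum matching intersect, so all of them have a common point. The case $d=2$ is Theorem~\ref{thm:plane}. Let $d\ge3$, and suppose for a contradiction that
\begin{equation}
\label{eq:empty}
    \bigcap_{ab\in\M}\E_\lambda(ab)=\varnothing.
\end{equation}
Fix an order of the endpoints of every edge $e=ab\in\M$.

\medskip
\noindent\textit{Step 1. The choice of a point and weights.}
Consider a point $o\in\R^d$ and numbers $\tau_e,\sigma_e\in[-1,1]$ for $e\in\M$. By~\eqref{eq:empty}, there are weights $w_e\ge0$ with sum $1$ that are proportional to
\[
    \big(\|a-o\|+\|b-o\|-\lambda\|a-b\|\big)_+,
\]
and they depend continuously on $o$. Call $e$ \textit{active} if $w_e>0$. The endpoints of an active edge differ from $o$. We divide the weight of $e$ between its endpoints by setting
\[
    \nu_a\coloneqq\frac{1+\tau_e}2\,w_e,\qquad\nu_b\coloneqq\frac{1-\tau_e}2\,w_e.
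\]
For endpoints $x,y$ of active edges, put
\begin{gather*}
    u_x\coloneqq\frac{x-o}{\|x-o\|},\qquad R_x\coloneqq\frac{\|x-o\|}{\lambda},\qquad c_{xy}\coloneqq\langle u_x,u_y\rangle,\\
    K(x,y)\coloneqq\frac{1-c_{xy}}{1+\lambda}\Big(1+\frac{\|x-y\|}{R_x+R_y}\Big).
\end{gather*}
Any term multiplied by the weight of an inactive edge, or of its endpoint, is understood to be zero. By the law of cosines,
\begin{equation}
\label{eq:cos}
    \|x-y\|^2=\lambda^2\big((R_x+R_y)^2-2R_xR_y(1+c_{xy})\big).
\end{equation}
Write $1-c_{xy}=2s^2$ with $s\in[0,1]$. Then~\eqref{eq:cos} yields $\lambda s\le\|x-y\|/(R_x+R_y)\le\lambda$. Since $2s^2(1-s)\le8/27$, we get
\begin{equation}
\label{eq:sandwich}
    1-c_{xy}-\gamma\le K(x,y)\le1-c_{xy}.
\end{equation}
Also, $K$ is symmetric and non-negative, and $K(x,x)=0$. For $P,P'\subseteq S$ and $x\in S$, let
\[
    F(P,P')\coloneqq\sum_{y\in P,\;y'\in P'}\nu_y\nu_{y'}K(y,y'),\qquad\deg x\coloneqq F(\{x\},S).
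\]
For an active edge $e=ab$, define
\[
    p_e\coloneqq\frac{\nu_au_a+\nu_bu_b}{w_e},\qquad
    q_e\coloneqq\frac{\nu_au_a-\nu_bu_b}{w_e},\qquad
    \psi_e\coloneqq\big(\|p_e\|^2-m^2-\delta\big)_+ .
\]

\begin{lemma}
\label{lem:brouwer}
One can choose $o$ and the numbers $\tau_e,\sigma_e$ so that
\begin{equation}
\label{eq:center}
    \sum_{x\in S}\nu_xu_x=\sum_{e\in\M}w_ep_e=0,
\end{equation}
and every active edge $e=ab$ satisfies
\begin{equation}
\label{eq:balance}
    \sigma_e(R_a-R_b)=|R_a-R_b|,\qquad
    \deg a-\deg b=\tfrac12\,w_e(1-w_e)\sigma_e\psi_e.
\end{equation}
\end{lemma}

\begin{proof}
Put $I_e=\deg a-\deg b-\frac12w_e(1-w_e)\sigma_e\psi_e$. Let $\mathbb D$ be a closed ball containing $S$ in its interior. Send a point $(o,(\tau_e),(\sigma_e))$ of the convex compact set $\mathbb D\times[-1,1]^{\M}\times[-1,1]^{\M}$ to the point of this set nearest to
\[
    \Big(o+\sum_x\nu_xu_x,\ \ (\tau_e-I_e)_{e\in\M},\ \ \big(\sigma_e+\|a-o\|-\|b-o\|\big)_{e=ab\in\M}\Big).
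\]
The quantities $u_x$, $K(x,y)$, $\psi_e$ are bounded, and they are continuous wherever the corresponding edges are active. So this map is continuous, and by Brouwer's theorem it has a fixed point.

At the fixed point, $o$ is not on the boundary of $\mathbb D$, since there all vectors $u_x$ point strictly inwards. This gives~\eqref{eq:center}. The first equality in~\eqref{eq:balance} is immediate. By~\eqref{eq:sandwich} and~\eqref{eq:center},
\begin{equation}
\label{eq:deg}
    \deg x\ge(1-\gamma)\nu_x.
\end{equation}
If an active edge had $\tau_e=1$, then $\deg b=0$ and $I_e\ge(1-\gamma-\frac12)w_e>0$, so the map would decrease $\tau_e$. The case $\tau_e=-1$ is symmetric. Hence $|\tau_e|<1$, and thus $I_e=0$.
\end{proof}

From now on, we keep this choice. For an active edge $e=ab$, put
\[
    h_e\coloneqq\frac{R_a+R_b}2,\qquad
    \alpha_e\coloneqq\frac{|R_a-R_b|}{R_a+R_b}\in[0,1),\qquad
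    \eta_e\coloneqq1-\frac{\|a-b\|}{2h_e}\in(0,1].
\]
We drop the index $e$ when the edge is clear. By~\eqref{eq:cos},
\[
    \frac{1+c_{ab}}2=\frac{1-\mu(1-\eta)^2}{1-\alpha^2}.
\]
Since $\|p\|^2=\tau^2+(1-\tau^2)(1+c_{ab})/2$, it follows that
\begin{equation}
\label{eq:p}
    m^2\le\|p\|^2\le m^2+\mu\tau^2+(1-\tau^2)\,\frac{m^2\alpha^2+2\mu\eta}{1-\alpha^2}.
\end{equation}
In particular, $p_e\ne0$, so $w_e<1$ by~\eqref{eq:center}. Put $X_e\coloneqq w_e/(1-w_e)$, so that $1+X_e=1/(1-w_e)$. We call an edge $e$ \textit{heavy} if $X_e>X_0$.

Next, we bound $\tau$. For $x\in\{a,b\}$, let $G_x$ be the sum of $\nu_y(1-c_{xy}-K(x,y))$ over $y\in S\setminus\{a,b\}$. By~\eqref{eq:sandwich}, we have $0\le G_x\le\gamma(1-w)$. By~\eqref{eq:center} and~\eqref{eq:balance},
\[
    (1-w)\sigma\psi=\frac2w(\deg a-\deg b)=(1+\tau)(1-G_a)-(1-\tau)(1-G_b).
\]
Substituting the extreme values of $G_a$ and $G_b$ and dividing by $1-w$, we conclude that
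\begin{equation}
\label{eq:tau}
    \big|(2+2X-\gamma)\tau-\sigma\psi\big|\le\gamma,
    \qquad\text{and so}\qquad
    |\tau|\le\frac{\gamma+\psi}{2+2X-\gamma}.
\end{equation}

\medskip
\noindent\textit{Step 2. A sum of squares.}
We will obtain contradictory bounds on
\[
    \Phi\coloneqq\sum_{x,y\in S}\nu_x\nu_yK(x,y)\big(\|x-y\|-R_x-R_y\big).
\]
Consider the functions $\varphi_x(s)=\sqrt2\,R_x\exp(-R_xs)$ in $L^2(0,\infty)$ and the $d\times d$ matrices $U_x=u_xu_x^{\top}-\frac1d\mathrm{Id}$ with the Frobenius inner product. Then
\[
    \langle\varphi_x,\varphi_y\rangle=\frac{2R_xR_y}{R_x+R_y},\qquad
    \|\varphi_x\|^2=R_x,\qquad
    \langle U_x,U_y\rangle=c_{xy}^2-\frac1d.
\]
By~\eqref{eq:cos},
\begin{multline*}
    (1+\lambda)K(x,y)\big(\|x-y\|-R_x-R_y\big)\\
    =(\lambda^2-1)(1-c_{xy})(R_x+R_y)-\lambda^2(1-c_{xy}^2)\langle\varphi_x,\varphi_y\rangle.
\end{multline*}
Put $\bar\varphi=\sum_x\nu_x\varphi_x$ and $A=\|\sum_x\nu_x\,\varphi_x\otimes U_x\|^2$. We sum the last identity with weights $\nu_x\nu_y$, using~\eqref{eq:center} and the equality $\lambda^2(1-1/d)=2(\lambda^2-1)$. This gives
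\[
    (1+\lambda)\Phi=2(\lambda^2-1)\Big(\sum_x\nu_x\|\varphi_x\|^2-\|\bar\varphi\|^2\Big)+\lambda^2A.
\]
The expression in large parentheses is the variance of the vectors $\varphi_x$. We split it into the parts within and between the edges. For an active edge $e=ab$, put
\[
    \varphi_e\coloneqq\frac{\nu_a\varphi_a+\nu_b\varphi_b}{w_e},\qquad
    v_e\coloneqq\frac{1-\tau^2}4\|\varphi_a-\varphi_b\|^2=\frac12(1-\tau^2)\alpha^2h.
\]
Then
\begin{equation}
\label{eq:sos}
    \Phi=2(\lambda-1)\sum_ew_ev_e+\Omega,
    \quad\text{where}\quad
    \Omega\coloneqq2(\lambda-1)\sum_ew_e\|\varphi_e-\bar\varphi\|^2+kA\ge0.
\end{equation}

\begin{remark}
If all $R_x$ are equal, then~\eqref{eq:sos} reduces to the classical linear programming argument for spherical codes~\cite{DGS} with the polynomial $(c-1)(c+1/d)$.
\end{remark}

\noindent\textit{Step 3. The upper bound.}
We apply Theorem~\ref{thm:edmonds} and use the notation of Subsection~\ref{sub:duality} for our weights $w_e$. For a set $B\in\B$ with bridge $ab$, let
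\[
    \Delta_B\coloneqq\theta_B(a)\deg a+\theta_B(b)\deg b-F(B,S\setminus B).
\]
By~\eqref{eq:dual} and the definition of $\rho_x$,
\begin{equation}
\label{eq:upper}
    \Phi\le2\sum_{x\in S}(\rho_x-R_x)\deg x+2\sum_{B\in\B}z_B\Delta_B.
\end{equation}
We need two estimates, which are proved in Subsections~\ref{sub:cut} and~\ref{sub:edge}.

\begin{lemma}
\label{lem:cut}
Let $B\in\B$ have bridge $e=ab$. Put $\varepsilon_e=\varepsilon$ if $e$ is heavy and $\varepsilon_e=0$ otherwise. Then
\[
    \Delta_B\le\frac12\sum_{f\in\M\setminus\{e\}}w_f\psi_f\theta_B(f)+\varepsilon_e(1-w_e)^2\theta_B(a)\theta_B(b).
\]
\end{lemma}

\begin{lemma}
\label{lem:edge}
Every active edge satisfies $\psi(1-\alpha)\le(\lambda-1)(1-\tau^2)\alpha^2+2(1-\gamma)\eta$.
\end{lemma}

By~\eqref{eq:upper} and Lemma~\ref{lem:cut}, we have $\Phi\le\sum_eC_e+H$. Here the sum is over the active edges $e=ab$, and
\begin{gather*}
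    C_e\coloneqq2(\rho_a-R_a)\deg a+2(\rho_b-R_b)\deg b+w_e\psi_e\Lambda_e,\\
    H\coloneqq2\varepsilon\sum_{\text{heavy }e=ab}(1-w_e)^2\sum_{B\in\B_e}z_B\theta_B(a)\theta_B(b).
\end{gather*}
Consider an active edge $e=ab$. Since $\rho_a+\rho_b=2h(1-\eta)$, we can write $\rho_a-R_a=-\eta h+\xi$ and $\rho_b-R_b=-\eta h-\xi$ for some $\xi\in\R$. Proposition~\ref{prop:dual} and the first equality in~\eqref{eq:balance} give
\[
    \Lambda_e\le(1-w)\Big(\frac{1-\sigma}2\rho_a+\frac{1+\sigma}2\rho_b\Big)=(1-w)\big(h(1-\alpha-\eta)-\sigma\xi\big).
\]
We substitute this into $C_e$. By the second equality in~\eqref{eq:balance}, the terms with $\xi$ cancel. Using~\eqref{eq:deg} and then Lemma~\ref{lem:edge}, we obtain
\begin{align*}
    C_e&\le wh\big((1-w)\psi(1-\alpha)-2(1-\gamma)\eta\big)\\
    &\le2(\lambda-1)w(1-w)v_e-2(1-\gamma)w^2\eta h\;<\;2(\lambda-1)w(1-w)v_e.
\end{align*}
Comparing this with~\eqref{eq:sos}, we arrive at
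\begin{equation}
\label{eq:final}
    \Omega+2(\lambda-1)\sum_ew_e^2v_e<H.
\end{equation}
The left-hand side is non-negative. For $d\in\{3,4\}$, we have $\varepsilon=0$ and $H=0$, a contradiction.

\medskip
\noindent\textit{Step 4. Heavy edges.}
Let $d\ge5$. By~\eqref{eq:final}, there is a heavy edge. Since a heavy edge has weight greater than $X_0/(1+X_0)>0.45$, there are at most two of them. We always have $\theta_B(a)\theta_B(b)\le1/4$ for $B\in\B_e$. If there are two heavy edges $e$ and $f$, then one of the factors is at least $w_f/(1-w_e)>X_0>1/2$, so the product is at most $X_0(1-X_0)$. Also, $\sum_{B\in\B_e}z_B\le2h_e$ by Proposition~\ref{prop:dual}. Therefore, by~\eqref{eq:Q}, some heavy edge $e$ satisfies
\[
    H\le\varepsilon\max\{1,\,8X_0(1-X_0)\}\,(1-w_e)^2h_e\le Q_3(1-w_e)^2h_e.
\]
Together with~\eqref{eq:final}, this contradicts the next lemma, proved in Subsection~\ref{sub:heavy}.

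\begin{lemma}
\label{lem:heavy}
If $d\ge5$ and $e$ is heavy, then $\Omega+2(\lambda-1)w_e^2v_e\ge Q_3(1-w_e)^2h_e$.
\end{lemma}

Thus~\eqref{eq:empty} is impossible, and Theorem~\ref{thm:main} follows. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:cut}}
\label{sub:cut}

Let the sides of $B$ be $S_1\cup\{a\}$ and $S_2\cup\{b\}$, where $a,b\notin S_1\cup S_2$. Put $s_i=\sum_{x\in S_i}\nu_x$. Writing $w,X,\tau,\psi,p,q$ for the parameters of the bridge, we have $s_1+s_2=1-w$, $\theta_B(a)=(1+X)s_2$, and $\theta_B(b)=(1+X)s_1$. Expanding the definition of $\Delta_B$ gives
\begin{equation}
\label{eq:expand}
    \Delta_B=\theta_B(a)\big(F(a,S_1)-F(b,S_1)\big)+\theta_B(b)\big(F(b,S_2)-F(a,S_2)\big)-F(S_1,S_2).
\end{equation}
If $ws_1s_2=0$, then $\Delta_B\le0$ and we are done. Otherwise, put
\[
    M_i=\frac1{s_i}\sum_{f\subseteq S_i}w_fp_f,\qquad
    N_0=m^2+\delta,\qquad
    N_i=N_0+\frac1{s_i}\sum_{f\subseteq S_i}w_f\psi_f\qquad(i=1,2),
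\]
and $N=(N_1+N_2)/2$. By convexity, $\|M_i\|^2\le N_i$. We apply~\eqref{eq:sandwich} to each term of~\eqref{eq:expand}:
\begin{align*}
    F(a,S_1)-F(b,S_1)&\le s_1\big(\nu_a-\nu_b+\gamma\nu_b-w\langle q,M_1\rangle\big),\\
    F(b,S_2)-F(a,S_2)&\le s_2\big(\nu_b-\nu_a+\gamma\nu_a+w\langle q,M_2\rangle\big),\\
    F(S_1,S_2)&\ge s_1s_2\big(1-\gamma-\langle M_1,M_2\rangle\big).
\end{align*}
Hence
\[
    \Delta_B\le s_1s_2\big(J-1+\gamma(1+X)\big),
    \quad\text{where}\quad
    J\coloneqq\langle M_1,M_2\rangle-X\langle q,M_1-M_2\rangle.
\]
The right-hand side of the inequality in the lemma equals $s_1s_2\big((1+X)(N-N_0)+\varepsilon_e\big)$. So it suffices to prove that
\[
    D\coloneqq J-1+(1+X)(\gamma+N_0-N)\le\varepsilon_e.
\]
The definitions of $p$ and $q$ give
\begin{equation}
\label{eq:pq}
    \langle p,q\rangle=\tau,\qquad\|p\|^2+\|q\|^2=1+\tau^2,\qquad\|p\pm q\|=1\pm\tau.
\end{equation}
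We consider two cases.

\medskip
\noindent\textit{Case 1: $X\le X_0$.}
Completing the square, we get
\[
    J=\frac{\|M_1\|^2+\|M_2\|^2}2-\frac{\|M_1-M_2+Xq\|^2}2+\frac{X^2\|q\|^2}2\le N+\frac{X^2\|q\|^2}2.
\]
By~\eqref{eq:p} and the definition of $\psi$, we have $\|p\|^2\ge m^2+\psi$. Hence~\eqref{eq:pq}, \eqref{eq:tau}, and the inequality $2\gamma+\psi\le(2-\gamma)^2$ yield
\[
    \|q\|^2\le\mu+\tau^2-\psi\le\mu+\frac{\gamma^2}{(2+2X-\gamma)^2}.
\]
Since $X\le1$, it follows that $X^2\|q\|^2\le\mu X^2+\gamma^2/(4-\gamma)^2\le\mu X^2+0.0022$. Using $N\ge N_0$, we obtain
\[
    D\le\frac{\mu X^2}2+0.0011+N_0-1+\gamma(1+X)\le Q_1\le0.
\]

\noindent\textit{Case 2: $X>X_0$.}
By~\eqref{eq:center}, the point $M\coloneqq-Xp=(s_1M_1+s_2M_2)/(s_1+s_2)$ lies on the segment $M_1M_2$. Put $n=\|p\|\in[m,1]$ and $N^*=\max\{N_1,N_2\}$. Then
\begin{equation}
\label{eq:Nstar}
    N^*\ge\|M\|^2\ge m^2X^2.
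\end{equation}
Write $q=\tau p/n^2+q^\perp$; by~\eqref{eq:pq}, the vector $q^\perp$ is orthogonal to $p$. So
\[
    J=\langle M_1,M_2\rangle+\frac\tau{n^2}\langle M,M_1-M_2\rangle-X\langle q^\perp,M_1-M_2\rangle.
\]
As $M$ lies on the segment $M_1M_2$, we have $|\langle M,M_1-M_2\rangle|\le N^*-\langle M_1,M_2\rangle$. Let $V$ be the area of the parallelogram spanned by $M_1$ and $M_2$. The parallelogram spanned by $M$ and $M_1-M_2$ has the same area. So the component of $M_1-M_2$ orthogonal to $p$ has length $V/(Xn)$, and
\[
    J\le\Big(1-\frac{|\tau|}{n^2}\Big)\langle M_1,M_2\rangle+\frac{\|q^\perp\|}nV+\frac{|\tau|}{n^2}N^*.
\]
The last identity in~\eqref{eq:pq} gives $(1-|\tau|/n^2)^2n^2+\|q^\perp\|^2=(1-|\tau|)^2$. Also, $\langle M_1,M_2\rangle^2+V^2=\|M_1\|^2\|M_2\|^2\le N^2$. By the Cauchy--Schwarz inequality,
\[
    J\le\frac{1-|\tau|}nN+\frac{|\tau|}{n^2}N^*.
\]

The right-hand side is non-decreasing in $|\tau|$. By~\eqref{eq:t}, \eqref{eq:tau}, and $\psi\le n^2-m^2$, we have $|\tau|\le t+\psi/3.4\le t+0.6\,n(n-m)$. Since $N^*\le2N$ and $1.2\,m\le1-t$, we get
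\[
    J\le\frac{1-t}nN+\frac t{n^2}N^*+1.2\,\frac{n-m}nN\le\frac{1-t}mN+\frac t{m^2}N^*.
\]
Therefore,
\[
    D\le\frac{1-t}mN+\frac t{m^2}N^*-1+(1+X)(\gamma+N_0-N).
\]
By~\eqref{eq:t}, this expression is non-increasing in each of $N_1$ and $N_2$. Put $Y=\max\{X,Y_0\}$. The smaller of $N_1,N_2$ is at least $N_0=m^2Y_0^2$, and the larger is at least $m^2Y^2$ by~\eqref{eq:Nstar}. We substitute these lower bounds. After that we may replace $X$ by $Y$: if $X\ne Y$, then $Y=Y_0$, and the factor multiplying $1+X$ is $\gamma>0$. Writing $y=Y-Y_0\ge0$, we obtain
\[
    D\le\big((1-t)m+t\big)Y_0^2-1+\gamma(1+Y_0)+\gamma y-(Y^2-Y_0^2)\Big(\beta+\frac{m^2(Y-1)}2\Big).
\]
Since $Y^2-Y_0^2\ge2y$ and $Y-1\ge y$, the last two terms together are at most
\[
    (\gamma-2\beta)y-m^2y^2\le\frac{(\gamma-2\beta)_+^2}{4m^2}.
\]
Thus $D\le Q_2\le\varepsilon$, as required. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:edge}}
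\label{sub:edge}

We may assume that $\psi>0$, so $\psi=\|p\|^2-m^2-\delta\le\mu-\delta<0.64$. By~\eqref{eq:p} and~\eqref{eq:tau},
\begin{equation}
\label{eq:Z}
    (1-\tau^2)\,\frac{m^2\alpha^2+2\mu\eta}{1-\alpha^2}\ge Z(\psi),
    \quad\text{where}\quad
    Z(s)\coloneqq s+\delta-\mu\Big(\frac{\gamma+s}{2-\gamma}\Big)^2.
\end{equation}
Let $(\ell,c)=(1.53,\,0.026)$ if $\psi\le0.15$, and $(\ell,c)=(1.85,\,0.148)$ otherwise. For both pairs,
\[
    (\ell-1+c)\alpha^2-\alpha^3\le\frac4{27}(\ell-1+c)^3\le c,
    \qquad\text{and hence}\qquad
    \frac{\alpha^2}{1-\alpha}\ge\frac{\ell\alpha^2}{1-\alpha^2}-c.
\]
Moreover, $k\mu\ell=\ell/(1+\lambda)\le1-\gamma$, because $(1-\gamma)(1+\lambda)=1+19\lambda/27>1.86$. Recalling that $\lambda-1=km^2$, we deduce from~\eqref{eq:Z} that
\[
    \frac{(\lambda-1)(1-\tau^2)\alpha^2+2(1-\gamma)\eta}{1-\alpha}\ge k\ell Z(\psi)-(\lambda-1)c.
\]
It remains to show that
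\begin{equation}
\label{eq:check}
    k\ell Z(s)-(\lambda-1)c\ge s
\end{equation}
for $s\in[0,0.15]$ with the first pair and for $s\in[0.15,0.64]$ with the second pair. The function $Z$ is concave, so it is enough to check the endpoints of these intervals. For $d=3$ and $d=4$, this is done with the following values.
\[
\begin{array}{c|ccccc}
d&k>&\lambda-1<&Z(0)>&Z(0.15)>&Z(0.64)>\\ \hline
3&0.6742&0.2248&0.0247&0.1606&0.5425\\
4&0.7064&0.2650&0.0089&0.1455&0.5335
\end{array}
\]
For $d\ge4$, the constant $\delta$ does not depend on $d$, and
\[
    \sqrt\mu\;\frac{\gamma+s}{2-\gamma}=\frac{8+27s(1+1/\lambda)}{54+46\lambda}
\]
decreases with $d$. So the bounds on $Z$ in the second row hold for all $d\ge4$. For $s=0$, the left-hand side of~\eqref{eq:check} is
\[
    k\big(\ell Z(0)-m^2c\big)>k(1.53\cdot0.0089-0.013)>0.
\]
For $s\in\{0.15,\,0.64\}$, replace $Z(s)$ by its lower bound from the second row. Since $k'(\lambda)=1-(1+\lambda)^{-2}>0.8$ and $0.8\cdot0.1455\,\ell>c$, the resulting left-hand side increases with $\lambda$. Hence~\eqref{eq:check} for $d>4$ follows from the case $d=4$. \hfill$\square$

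\subsection{Proof of Lemma~\ref{lem:heavy}}
\label{sub:heavy}

Let $\Pi$ be the orthogonal projection onto a two-dimensional subspace containing $u_a$ and $u_b$, and let $W=\Pi-\frac2d\mathrm{Id}$. Then $\|W\|^2=2-4/d$ and $\langle U_x,W\rangle=\|\Pi u_x\|^2-2/d$. All the products $\langle\varphi_x,\varphi_e\rangle$ are positive, so the Cauchy--Schwarz inequality gives
\[
    \sqrt A\,\|\varphi_e\|\,\|W\|\ge\sum_x\nu_x\langle\varphi_x,\varphi_e\rangle\Big(\|\Pi u_x\|^2-\frac2d\Big)\ge w\|\varphi_e\|^2-\frac2d\langle\bar\varphi,\varphi_e\rangle.
\]
Therefore,
\[
    0<\Big(w-\frac2d\Big)\|\varphi_e\|\le\sqrt{(2-4/d)A}+\frac2d\|\varphi_e-\bar\varphi\|.
\]
Since $\sum_fw_f(\varphi_f-\bar\varphi)=0$, convexity yields
\[
    \sum_fw_f\|\varphi_f-\bar\varphi\|^2\ge\Big(w+\frac{w^2}{1-w}\Big)\|\varphi_e-\bar\varphi\|^2=X\|\varphi_e-\bar\varphi\|^2.
\]
So $\Omega\ge kA+2(\lambda-1)X_0\|\varphi_e-\bar\varphi\|^2$. Applying the Cauchy--Schwarz inequality again, we get
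\[
    \Big(w-\frac2d\Big)^2\|\varphi_e\|^2\le\Big(\frac{2-4/d}k+\frac2{(\lambda-1)X_0d^2}\Big)\Omega\le T\,\Omega.
\]
Indeed, the coefficient of $\Omega$ is less than $1.95$ for $d=5$. For $d\ge6$, the identity $2/k=(1+\lambda)(1+1/d)$ shows that it is at most $2.42\,(1-1/d-2/d^2)+8.2/d^2<2.42$.

As $2(\lambda-1)>0.58>1/T$, we conclude that
\[
    \Omega+2(\lambda-1)w^2v_e\ge\frac1T\Big(w-\frac2d\Big)^2\big(\|\varphi_e\|^2+v_e\big).
\]
The last factor equals $\frac{1+\tau}2R_a+\frac{1-\tau}2R_b=h(1+\sigma\tau\alpha)$. If $\alpha>0$, then $\sigma=\pm1$, and~\eqref{eq:tau} together with~\eqref{eq:t} gives $\sigma\tau\ge-t$. So this factor is at least $(1-t)h\ge0.94\,h$. Finally,
\[
    w-\frac2d=(1-w)\Big(X-\frac{2(1+X)}d\Big)\ge(1-w)\Big(X_0-\frac{2(1+X_0)}d\Big)>0,
\]
and the lemma follows from the definition of $Q_3$. \hfill$\square$

\section{Red-blue matchings}
\label{sec:redblue}

\begin{proof}[Proof of Theorem~\ref{thm:redblue}]
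Let $\M=\{a_1b_1,\dots,a_nb_n\}$, where the points $a_i$ are red and the points $b_i$ are blue. We work in their finite-dimensional linear span. By duality for the assignment problem (Egerv\'ary's theorem; see~\cite[Chapter~17]{Schrijver}), there are real numbers $r_i$ and $s_j$ such that
\[
    \|a_i-b_j\|\le r_i+s_j\quad\text{for all }i,j,\quad\text{with equality if }i=j.
\]
Subtracting a constant from all $r_i$ and adding it to all $s_j$, we may assume that $\min_ir_i=0$. Then all these numbers are non-negative.

Put $g_i(x)=\big(\|a_i-x\|+\|b_i-x\|-\sqrt2\,\|a_i-b_i\|\big)_+$. The function $\sum_ig_i^2$ attains its minimum, and we take a minimum point $o$ as the origin. Suppose that the minimum is positive. Let $w_i\ge0$ be the weights with sum $1$ proportional to $g_i(o)$. If $w_i=0$, then $g_i^2$ has zero gradient at $o$, since $g_i$ is Lipschitz. From now on, we consider only the indices with $w_i>0$. For them, $a_i$ and $b_i$ differ from $o$; put $u_i=a_i/\|a_i\|$ and $v_i=b_i/\|b_i\|$. The gradient of $\sum_ig_i^2$ vanishes at $o$, that is,
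\[
    \bar u\coloneqq\sum_iw_iu_i=-\sum_jw_jv_j.
\]

Consider the vectors $y_{ij}=u_i-v_j-\bar u$. They satisfy
\[
    \sum_jw_jy_{ij}=u_i,\qquad\sum_iw_iy_{ij}=-v_j,\qquad
    \sum_jw_j\|y_{ij}\|^2=\sum_iw_i\|y_{ij}\|^2=2-\|\bar u\|^2.
\]
In particular, the sums $\sum_jw_j\|y_{ij}\|$ and $\sum_iw_i\|y_{ij}\|$ are at most $\sqrt2$. Hence
\begin{align*}
    \sum_iw_i\big(\|a_i\|+\|b_i\|\big)&=\sum_{i,j}w_iw_j\langle y_{ij},a_i-b_j\rangle\le\sum_{i,j}w_iw_j\|y_{ij}\|(r_i+s_j)\\
    &\le\sqrt2\sum_iw_i(r_i+s_i)=\sqrt2\sum_iw_i\|a_i-b_i\|.
\end{align*}
This is impossible, because $g_i(o)>0$ whenever $w_i>0$. So the minimum is zero, and $o$ is the desired point.
\end{proof}

The factor $\sqrt2$ cannot be lowered in any dimension $d\ge2$, as the alternately colored vertices of a square show; see~\cite{PLS}.

\end{document}
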